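\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\meV}{\,{\rm meV}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\adj}{{\rm adj}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\dcp}{\delta_{\rm CP}}
\newcommand{\mee}{\langle m_{ee}\rangle}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE \bf Exact neutrino mixing and CP violation\\[4pt] from democratic mass matrices}

\vskip 1cm
Claude. Autonomous unpublished manuscript
\vskip 1cm
\end{center}

\begin{abstract}
In this paper, the seesaw model with democratic mass matrices proposed by Yang is
treated with complex parameters and without expanding in the neutrino mass ratios.
We derive inequalities that hold for all phases and exclude the inverted and the
quasi-degenerate spectra. The published solutions with a real neutrino mass matrix
do not survive exact diagonalization, which gives $\sin^2\theta_{13}\simeq 0.04$.

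We then find a solution that works. The charged-lepton breaking term is
$\diag(-\epsilon_e,\epsilon_e,\delta_e)$, and the only CP phase is that of the largest
neutrino breaking parameter. Four real parameters reproduce all six oscillation
observables within the $1\sigma$ ranges of NuFit 7.0. With $\Delta m^2_{21}$,
$\Delta m^2_{31}$, $\theta_{12}$ and $\theta_{13}$ as input, this solution predicts
$\sin^2\theta_{23}=0.468\pm0.013$, $|\dcp-180^\circ|=30^\circ\pm5^\circ$,
$m_1=(1.78\pm0.04)$ meV and $\mee=(4.91\pm0.05)$ meV.
\end{abstract}
\end{titlepage}

\section{Introduction}

After the recent measurement by JUNO \cite{JUNO}, the two neutrino mass splittings
and the angles $\theta_{12}$ and $\theta_{13}$ are known at the percent level
\cite{NuFit,Bari,Valencia}. The octant of $\theta_{23}$, the Dirac phase $\dcp$ and
the absolute mass scale remain open. A flavor model with four parameters in the
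neutrino sector can therefore be fixed by the first group of quantities and tested by
the second, provided that it is solved to the same accuracy.

One of the oldest flavor textures is the democratic one, which follows from an
$S_{3L}\times S_{3R}$ symmetry \cite{HHW,Koide,FX,FTY}. Its zeroth-order lepton mixing
needs sizable corrections. These have been supplied by further breaking terms
\cite{Zhou}, by random perturbations \cite{GKY}, or by additional rotations \cite{DNP}.
In the seesaw mechanism \cite{seesaw}, Fujii, Hamaguchi and Yanagida \cite{FHY} used
a neutrino Yukawa matrix close to the unit matrix. Yang \cite{Yang} instead gave the
right-handed neutrinos the same representation as the other right-handed fermions, so
that all Yukawa matrices are nearly democratic. In the most predictive version of that
model the light neutrino mass matrix has three real parameters. First-order
perturbation theory gave $m_1=(1.1\to1.4)\meV$ and $\mee\simeq4.5\meV$, but left a
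tension between $U_{e3}$ and the other mixing elements. Si, Yang and Zhou \cite{SYZ}
combined the same real matrix with an imaginary charged-lepton perturbation. From a
leading-order mixing matrix they obtained agreement with the data of 2017 at $3\sigma$,
with $m_1=(1.6\to2.6)\meV$ and a quoted phase $\dcp\simeq-22^\circ$. However, the
expansion parameter of the neutrino sector in both studies is about $1/2$.

In this paper we drop that expansion and allow complex parameters. The exact reactor
angle of the real matrix turns out to be much too large. An inequality valid for all
phases shows that, with hierarchical charged-lepton breaking, phases alone cannot
bring the model to the present best fit. We then combine two ingredients that were
mentioned in Ref.~\cite{Yang} but not worked out: the charged-lepton pattern
$\zeta_e=-\epsilon_e$ of Refs.~\cite{Koide,FX,FHY}, and a complex breaking parameter.
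A single phase is enough. Once it is fixed by $\theta_{13}$, both $\theta_{23}$ and
$\cos\dcp$ are predicted, and both fall in their $1\sigma$ ranges.

The analysis is at tree level. All numbers are obtained by substitution in the closed
formulas given below, and no parameter scan is used.

Section 2 sets up the mass matrices. Section 3 derives the bounds for arbitrary
phases, and Sect.~4 presents the realistic solution. We conclude in Sect.~5.

\section{Lepton mass matrices with democratic texture}

Let $J$ be the $3\times3$ matrix whose entries are all equal to one. The model of
Ref.~\cite{Yang} is defined by
\begin{align}
Y_f&=\frac{K_f}{3}J+D_f, & D_f&=\diag(\zeta_f,\epsilon_f,\delta_f)\qquad(f=e,\nu),\\
M_R&=m_R\Big(\frac{K_R}{3}J+R\Big), & R&=c_R\,{\bf 1}+\diag(\zeta_R,\epsilon_R,\delta_R).
\end{align}
The terms with $K_f$, $K_R$ and $c_R$ respect $S_{3L}\times S_{3R}$, and the others
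break it. We write the Yukawa couplings as $\bar f_RY_f\,l_L$. The light mass matrix is
then $m_\nu=(v^2/2)Y_\nu^TM_R^{-1}Y_\nu$, and
\begin{align}
H\equiv m_\nu^\dagger m_\nu=V\,\diag(m_1^2,m_2^2,m_3^2)\,V^\dagger,\qquad
U\equiv U_{\rm PMNS}=U_e^\dagger V .
\end{align}
The columns $w_e,w_\mu,w_\tau$ of $U_e$ are the eigenvectors of $Y_e^\dagger Y_e$.

The seesaw formula can be evaluated in closed form. Put $\hat M=M_R/m_R$ and
$k=K_\nu/K_R$. Then $Y_\nu=k\hat M+\Delta$ with the diagonal matrix
$\Delta=D_\nu-kR$, so that
\begin{align}
Y_\nu^T\hat M^{-1}Y_\nu=k^2\hat M+2k\Delta+\Delta\hat M^{-1}\Delta,\qquad
\hat M^{-1}=R^{-1}-\frac{R^{-1}JR^{-1}}{3/K_R+\tr R^{-1}} .
\end{align}
The second equation is the Sherman--Morrison formula. The diagonal terms combine to
$(\Delta+kR)^2R^{-1}=D_\nu^2R^{-1}$, and we obtain
\begin{align}
m_\nu=\frac{v^2}{2m_R}\left[\frac{K_\nu^2}{3K_R}J+D_\nu^2R^{-1}
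-\frac{zz^T}{3/K_R+\tr R^{-1}}\right],\qquad
z_i=\frac{(D_\nu)_{ii}}{R_{ii}}-\frac{K_\nu}{K_R}.
\label{exact}
\end{align}

We study the predictive limit of Refs.~\cite{Yang,SYZ}. In it $M_R$ is symmetric under
$S_{3R}$ ($R=c_R{\bf 1}$), $\zeta_\nu=0$, and $D_\nu/K_\nu\to0$ with the quantities
\begin{align}
\kappa=\frac{v^2K_\nu^2}{6m_RK_R},\qquad
a=\frac{v\,\epsilon_\nu}{\sqrt{6m_Rc_R}},\qquad
b=\frac{v\,\delta_\nu}{\sqrt{6m_Rc_R}}
\end{align}
held fixed. Equation~(\ref{exact}) becomes
\begin{align}
m_\nu=\kappa\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}
+\begin{pmatrix}0&0&0\\0&2a^2&-ab\\0&-ab&2b^2\end{pmatrix}.
\label{mnu}
\end{align}
The first correction is $\kappa(D_\nu J+JD_\nu)/K_\nu$. For the solution of Sect.~4 and
$|\delta_\nu/K_\nu|\lesssim10^{-2}$, its entries are below $10^{-3}m_3$. Below,
``exact'' refers to the matrix (\ref{mnu}), in which $\kappa$, $a$ and $b$ may be any
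complex numbers.

The charged leptons are almost diagonal in the basis
\begin{align}
u_1=\frac{(1,-1,0)^T}{\sqrt2},\qquad u_2=\frac{(1,1,-2)^T}{\sqrt6},\qquad
u_3=\frac{(1,1,1)^T}{\sqrt3}.
\end{align}
Define $\cos\phi_e=|u_1^Tw_e|$, $\cos\phi_\mu=|u_2^Tw_\mu|$ and
$\cos\phi_\tau=|u_3^Tw_\tau|$. In this sector perturbation theory is reliable, since
the mass ratios at $M_Z$ are \cite{XZZ}
\begin{align}
m_e/m_\mu=0.00474,\qquad m_\mu/m_\tau=0.0588 .
\label{ratios}
\end{align}
For $|\zeta_e|,|\epsilon_e|\ll|\delta_e|\ll|K_e|$, the $(2,2)$, $(2,3)$ and $(3,3)$
entries of $Y_e$ in this basis are $2\delta_e/3$, $-\sqrt2\delta_e/3$ and $K_e$ at
leading order. For $\zeta_e=0$, the $(1,1)$ and $(1,2)$ entries are $\epsilon_e/2$ and
$-\epsilon_e/(2\sqrt3)$. Hence, whatever the phases,
\begin{align}
\phi_\tau\simeq\frac{m_\mu}{\sqrt2\,m_\tau}=0.042,\qquad\text{and for }\zeta_e=0:\quad
\phi_\mu\simeq\phi_\tau,\quad \phi_e\simeq\frac{m_e}{\sqrt3\,m_\mu}=0.0027 .
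\label{angles}
\end{align}
The next order changes these values by about $10\%$. In Sect.~3 we allow for this by
using only $\phi_\tau\le0.05$ and, when $\zeta_e=0$, $\phi_\mu\le0.05$ and
$\phi_e\le0.004$.

The data are taken from NuFit 7.0 (variant with ATM-IC23) \cite{NuFit} and are listed
in Table~\ref{data}. We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and
$r=\Delta m^2_{21}/\Delta m^2_{31}=0.02964\pm0.00033$.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
 & best fit $\pm1\sigma$ & $3\sigma$ range & Eq.~(\ref{point})\\ \hline\hline
$\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ & $7.451^{+0.071}_{-0.069}$ & $7.241\to7.662$ & 7.453 (input)\\
$\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ & $2.514\pm0.015$ & $2.469\to2.563$ & 2.514 (input)\\
$s^2_{12}$ & $0.3039^{+0.0054}_{-0.0055}$ & $0.2875\to0.3212$ & 0.3040 (input)\\
$s^2_{13}$ & $0.02240^{+0.00052}_{-0.00057}$ & $0.02069\to0.02400$ & 0.02240 (input)\\ \hline
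$s^2_{23}$ & $0.480^{+0.076}_{-0.015}$ & $0.441\to0.581$ & 0.468 (output)\\
$\dcp/^\circ$ & $207^{+24}_{-38}$ & $117\to406$ & 210 (output)\\ \hline
\end{tabular}
\caption{Oscillation parameters for normal ordering \cite{NuFit}, and the solution of Sect.~4.}
\label{data}
\end{center}
\end{table}

\section{Exact bounds for arbitrary phases}

The democratic term of Eq.~(\ref{mnu}) annihilates $u_1$ and $u_2$:
\begin{align}
m_\nu u_1=\frac{(0,\,-2a^2,\,ab)^T}{\sqrt2},\qquad
m_\nu u_2=\frac{\big(0,\,2a(a+b),\,-b(a+4b)\big)^T}{\sqrt6}.
\end{align}
Let $\tilde H_{ij}=u_i^THu_j$ and $\tilde V_{ij}=(u_i^TV)_j$. The upper-left
$2\times2$ block of $\tilde H$ is the Gram matrix of these two vectors, so it does not
depend on $\kappa$. With $q=|ab|^2$,
\begin{align}
\tilde H_{11}&=2|a|^4+\frac q2, \label{H11}\\
6\tilde H_{22}&=4|a|^2|a+b|^2+|b|^2|a+4b|^2, \label{H22}\\
\tilde H_{11}\tilde H_{22}-|\tilde H_{12}|^2&=3q^2. \label{minor}
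\end{align}
Both bounds of this section follow from these three identities.

\subsection{Mass ordering}

Let $h_-\le h_+$ be the eigenvalues of the block, and let
$S=|a|^2+|b|^2\ge2\sqrt q$. The trace of the block obeys
\begin{align}
T=\frac43\left[2S^2-3q+S\,{\rm Re}(a^*b)\right]
\ge\frac43\left[2S^2-3q-S\sqrt q\right]\ge4q .
\end{align}
The characteristic polynomial $h^2-Th+3q^2$ is therefore non-positive at $h=q$ and at
$h=3q$. Thus $h_-\le q$ and $h_+\ge3q$. Since $h_\pm$ lie between the extreme
eigenvalues of $H$,
\begin{align}
h_+\ge3h_-,\qquad m_{\rm heaviest}\ge\sqrt3\,m_{\rm lightest}.
\label{sqrt3}
\end{align}
A quasi-degenerate spectrum is impossible for all $\kappa$, $a$ and $b$.

Next suppose that $m_3<m_1<m_2$, and let $v_3$ be the third column of $V$. Then
$m_1^2({\bf 1}-v_3v_3^\dagger)\le H\le m_2^2\,{\bf 1}$. A unit vector $x$ orthogonal to
$u_3$ has $|x^\dagger v_3|^2\le1-|\tilde V_{33}|^2$. Hence
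$h_-\ge m_1^2|\tilde V_{33}|^2$ and $h_+\le m_2^2$, and Eq.~(\ref{sqrt3}) gives
\begin{align}
|\tilde V_{33}|^2\le\frac{m_2^2}{3m_1^2}
\le\frac13\left(1-\frac{\Delta m^2_{21}}{|\Delta m^2_{32}|}\right)^{-1}.
\end{align}
The $3\sigma$ limits for inverted ordering are
$\Delta m^2_{21}\le7.653\times10^{-5}\,{\rm eV}^2$,
$|\Delta m^2_{32}|\ge2.462\times10^{-3}\,{\rm eV}^2$, $s_{23}^2\le0.587$ and
$s_{13}^2\le0.02405$ \cite{NuFit}. They give $|\tilde V_{33}|<0.587$ and
$|U_{\tau3}|>0.634$. The triangle inequality for angles then requires
\begin{align}
\phi_\tau\ge\arccos|\tilde V_{33}|-\arccos|U_{\tau3}|>0.059,
\end{align}
in conflict with $\phi_\tau\le0.05$. The ordering must be normal.
Reference~\cite{Yang} reached this conclusion by assuming small mixing in $m_\nu$.
The present argument needs no assumption on the sizes or phases of $\kappa$, $a$ and $b$.

\subsection{Hierarchical case: $\zeta_e=0$}

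We first examine the real matrix. It has two dimensionless parameters, which are fixed
by $r$ and $\theta_{12}$. On the branch $\kappa>0$, $ab<0$, where the neutrino rotation
moves $\theta_{23}$ toward $45^\circ$, they are $\kappa/b^2=0.087$ and $a/b=-0.508$.
The eigenvalues of $m_\nu/b^2$ are then $0.0726$, $0.4028$ and $2.3017$. The last two
eigenvectors are
\begin{align}
v_2\propto(0.4848,\ 2.7597,\ -1)^T,\qquad v_3\propto(0.0532,\ 0.3530,\ 1)^T .
\end{align}
With $w_e\simeq u_1$ this gives
\begin{align}
r=0.0297,\qquad s_{12}^2=0.3045,\qquad s_{13}^2=0.040 .
\label{realpoint}
\end{align}
So $|U_{e3}|=0.20$, whereas the first-order example of Ref.~\cite{Yang} has $0.127$.
The reactor angle is too large, not too small. The imaginary charged-lepton rotation of
Ref.~\cite{SYZ} cannot cure this, because it adds to a real $U_{e3}$ in quadrature.

To see whether phases in $m_\nu$ can help, we derive a general bound.
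Equation~(\ref{H22}) implies $(6\tilde H_{22})^{1/2}\ge4|b|^2-\sqrt q$. This is an upper
bound on $|b|^2$, and hence a lower bound on $|a|^2=q/|b|^2$. Equation~(\ref{H11}) then gives
\begin{align}
\tilde H_{11}\ge F(q,\tilde H_{22}),\qquad
F(q,P)\equiv\frac q2+\frac{32q^2}{(\sqrt{6P}+\sqrt q\,)^2},
\label{bound1}
\end{align}
which is trivially true for $q=0$ as well.

The unknown mass $m_1$ can be eliminated. Define
\begin{align}
E=\tilde H_{11}-m_1^2=\sum_{i=2,3}\Delta m^2_{i1}|\tilde V_{1i}|^2,\qquad
P=\tilde H_{22}-m_1^2=\sum_{i=2,3}\Delta m^2_{i1}|\tilde V_{2i}|^2 .
\end{align}
We use $E\le P$, which the data satisfy by a factor of more than ten. For
$0\le t\le m_1^2$ let
\begin{align}
3q(t)^2=(E+t)(P+t)-|\tilde H_{12}|^2,\qquad \Psi(t)=F\big(q(t),P+t\big)-E-t .
\end{align}
By Eqs.~(\ref{minor}) and (\ref{bound1}), $\Psi(m_1^2)\le0$. To show that $\Psi$ is
non-decreasing, write $F=q/2+CX$ with
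\begin{align}
X=\frac{3q^2}{P+t}=E+t-\frac{|\tilde H_{12}|^2}{P+t},\qquad
C=\frac{16}{9(1+\sigma)^2},\qquad \sigma^2=\frac{q}{6(P+t)} .
\end{align}
For $t>0$ we have $q>0$, $q'\ge0$ and $X'\ge1$. Also
$\sigma^4\le(E+t)/[108(P+t)]\le1/108$, so that $\sigma<1/3$ and $C>1$. Finally,
$\sigma'\le\sigma q'/(2q)$ and $X=18q\sigma^2$ give
\begin{align}
C'X=-\frac{2CX\sigma'}{1+\sigma}\ge-32\left(\frac{\sigma}{1+\sigma}\right)^3q'\ge-\frac{q'}2 .
\end{align}
Therefore $\Psi'=q'/2+C'X+CX'-1\ge0$, and $\Psi(0)\le0$. Now $3q(0)^2$ is the $(3,3)$
cofactor of $\tilde H-m_1^2\,{\bf 1}$, which equals
$\Delta m^2_{21}\Delta m^2_{31}|\tilde V_{31}|^2$. We arrive at
\begin{align}
E\ \ge\ F(q_0,P),\qquad
q_0=|\tilde V_{31}|\sqrt{\frac{\Delta m^2_{21}\Delta m^2_{31}}{3}} .
\label{bound2}
\end{align}
This holds for every $m_1$ and all phases. Since $\tilde V\simeq U$, it is a lower bound
on $\theta_{13}$ in terms of $|U_{\tau1}|$.

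We apply it with the first five parameters of Table~\ref{data} at their best-fit values.
The function $[x^\dagger(H-m_1^2)x]^{1/2}$ is a seminorm bounded by
$(\Delta m^2_{31})^{1/2}|x|$. After rephasing, $|u_1-w_e|\le\phi_e$ and
$|u_2-w_\mu|\le\phi_\mu$. Using also $|U_{\mu2}|^2\le1-|U_{\mu3}|^2$, we find
\begin{align}
\sqrt E\le(8.857+50.14\,\phi_e)\meV,\qquad \sqrt P\le(34.92+50.14\,\phi_\mu)\meV .
\end{align}
For $\zeta_e=0$ this means $E<82.1\meV^2$ and $\sqrt{6P}<91.7\meV$. Since $F$ increases
with $q$ and decreases with $P$, Eq.~(\ref{bound2}) requires $q_0<101.2\meV^2$, that is,
$|\tilde V_{31}|<0.405$. On the other hand, expanding $u_3$ in the $w_l$ gives
\begin{align}
|\tilde V_{31}|\ge|U_{\tau1}|\cos\phi_\tau-\phi_\mu|U_{\mu1}|-\phi_e,\qquad
|U_{\mu1}|^2+|U_{\tau1}|^2=0.3195 .
\end{align}
The right-hand side of this inequality exceeds $0.407$ if $|U_{\tau1}|\ge0.43$. Hence
$|U_{\tau1}|<0.43$. With $|U_{\tau1}|^2=0.1540-0.0688\cos\dcp$, we obtain
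\begin{align}
\cos\dcp>-0.45\qquad(\zeta_e=0).
\end{align}
This excludes $\dcp=180^\circ$ and the whole $1\sigma$ range of $\dcp$. The numerical
limit weakens if the other inputs are moved to the edges of their ranges. It shows,
however, that no choice of phases reaches the best fit unless $\phi_e$ is much larger
than in Eq.~(\ref{angles}).

\section{Realistic case: $\zeta_e=-\epsilon_e$}

The choice $\zeta_e=-\epsilon_e$ \cite{Koide,FX,FHY} raises $\phi_e$ to about
$\sqrt{m_e/m_\mu}$ without adding a parameter. We adopt it, and we take every parameter
real except $\delta_\nu$.

The eigenvalues $y_l$ of $Y_e$ satisfy
\begin{align}
\sum_l y_l=K_e+\delta_e,\qquad
\sum_{l<l'}y_ly_{l'}=\frac23K_e\delta_e-\epsilon_e^2,\qquad
\prod_l y_l=-\epsilon_e^2\Big(\frac{K_e}3+\delta_e\Big).
\end{align}
We choose the signs $K_e,\epsilon_e>0$ and $\delta_e<0$, so that
$(y_e,y_\mu,y_\tau)\propto(m_e,-m_\mu,m_\tau)$. Equation~(\ref{ratios}) then gives
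$(K_e,\epsilon_e,\delta_e)=y_\tau\,(1.02689,\ 0.007987,\ -0.085414)$. The eigenvectors are
$w_l\propto\big((y_l+\epsilon_e)^{-1},(y_l-\epsilon_e)^{-1},(y_l-\delta_e)^{-1}\big)^T$, or
\begin{align}
U_e=(w_e,w_\mu,w_\tau)=
\begin{pmatrix}
0.68055&0.43752&0.58774\\
-0.72976&0.33287&0.59720\\
0.06565&-0.83533&0.54581
\end{pmatrix}.
\label{Ue}
\end{align}
No freedom is left in this sector.

For the neutrinos we put $\kappa=\xi m_0$, $a=-\rho\sqrt{m_0}$ and
$b=\omega\sqrt{m_0}$, with $m_0,\xi,\rho>0$:
\begin{align}
m_\nu=m_0\left[\xi\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}
+\begin{pmatrix}0&0&0\\0&2\rho^2&\rho\,\omega\\0&\rho\,\omega&2\omega^2\end{pmatrix}\right],
\qquad \omega=e^{-i\alpha}.
\label{model}
\end{align}
The four parameters $m_0,\xi,\rho,\alpha$ determine all nine low-energy neutrino
observables.

The diagonalization reduces to one cubic equation. We use units $m_0=1$ and the vectors
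$n=(1,0,0)^T$, $f=(-1,1,0)^T$ and $g=(-1,0,1)^T$. The adjugate of $m_\nu$ is
\begin{align}
N=3\rho^2\omega^2\,nn^T+\xi\left[2\omega^2ff^T-\rho\,\omega\,(fg^T+gf^T)+2\rho^2gg^T\right],
\end{align}
as one checks from $m_\nu N=3\xi\rho^2\omega^2\,{\bf 1}$. Let $G=\adj H=NN^\dagger$. The
squared masses are the roots of
\begin{align}
\lambda^3-(\tr H)\,\lambda^2+(\tr G)\,\lambda-9\xi^2\rho^4=0 .
\label{cubic}
\end{align}
Summing the squared moduli of the entries of $m_\nu$ and $N$ gives
\begin{align}
\tr H&=4+2\rho^2+4\rho^4+4\xi(\rho^2+\rho\cos\alpha+\cos2\alpha)+9\xi^2,\\
\tr G&=9\rho^4+12\xi\rho^2(1-\rho\cos\alpha+\rho^2\cos2\alpha)\nonumber\\
&\quad+\xi^2\left[16+10\rho^2+16\rho^4-16\rho(1+\rho^2)\cos\alpha+8\rho^2\cos2\alpha\right].
\end{align}
The mixing follows from the eigenvector--eigenvalue identity (see Ref.~\cite{DPTZ}).
At $\lambda=m_i^2$, the matrix $\adj(\lambda-H)=\lambda^2-\lambda(\tr H-H)+G$ is the
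projector on the $i$th eigenvector multiplied by $\prod_{j\ne i}(m_i^2-m_j^2)$. Since the
$w_l$ are real,
\begin{align}
|U_{li}|^2=\frac{m_i^4-m_i^2(\tr H-H_{ll})+G_{ll}}{\prod_{j\ne i}(m_i^2-m_j^2)},\qquad
H_{ll'}=(m_\nu w_l)^\dagger m_\nu w_{l'},\quad G_{ll}=|Nw_l|^2 .
\label{moduli}
\end{align}
The Dirac phase is fixed by $|U_{\mu1}|$ together with the Jarlskog invariant \cite{Jarlskog}:
\begin{align}
\cos\dcp=\frac{|U_{\mu1}|^2-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}
{2s_{12}c_{12}s_{23}c_{23}s_{13}},\qquad
J_{\rm CP}=\frac{{\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}
{\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}} .
\label{phase}
\end{align}
The effective mass for neutrinoless double beta decay is $\mee=|w_e^Tm_\nu w_e|$.
Table~\ref{values} lists the values of these expressions at several points.

\begin{table}[htb]
\begin{center}
\small
\begin{tabular}{|ccc|ccccc|cc|}\hline
$\alpha$ & $\xi$ & $\rho$ & $10^2r$ & $s^2_{12}$ & $10^2s^2_{13}$ & $s^2_{23}$ & $\dcp$
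& $m_1$ & $\mee$\\ \hline\hline
$0^\circ$    &0.112&0.503 &2.960&0.3034&2.020&0.422&$180^\circ$&1.89&4.93\\
$20^\circ$   &0.105&0.497 &2.961&0.3039&2.135&0.447&$202^\circ$&1.83&4.91\\
$27.5^\circ$ &0.100&0.4925&2.965&0.3040&2.240&0.468&$210^\circ$&1.78&4.91\\
$30^\circ$   &0.098&0.491 &2.967&0.3046&2.286&0.476&$213^\circ$&1.76&4.91\\
$40^\circ$   &0.090&0.483 &2.957&0.3052&2.481&0.513&$224^\circ$&1.67&4.90\\ \hline
$30^\circ$   &0.100&0.490 &2.965&0.2997&2.267&0.475&$213^\circ$&1.78&4.89\\
$30^\circ$   &0.100&0.495 &3.035&0.3037&2.345&0.473&$213^\circ$&1.79&4.98\\ \hline
\end{tabular}
\caption{Observables of the matrix (\ref{model}). Masses are in meV, normalized to the
best-fit $\Delta m^2_{31}$. In the first five rows $\xi$ and $\rho$ keep $r$ and
$s_{12}^2$ near their central values. The last two rows vary $s_{12}^2$ and $r$.}
\label{values}
\end{center}
\end{table}

\subsection{Case 1: $\alpha=0$}

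This is the CP-conserving modification suggested in Ref.~\cite{Yang}. With the signs
chosen above, the charged-lepton rotation subtracts from $U_{e3}$ and lowers $s_{13}^2$
from $0.040$ to $0.0202$. The first row of Table~\ref{values} shows that this overshoots
slightly. Moreover $s_{23}^2=0.422$. Both values lie below their $3\sigma$ ranges.

\subsection{Case 2: $\alpha\ne0$}

The phase raises both angles, because it weakens the destructive interference in
$U_{e3}$ and in $U_{\mu3}$. It is a test of the model whether one value of $\alpha$
repairs the two together. We fix the four parameters by the two splittings,
$\theta_{12}$ and $\theta_{13}$ alone, which gives
\begin{align}
m_0=22.116\meV,\qquad \xi=0.100,\qquad \rho=0.4925,\qquad \alpha=27.5^\circ .
\label{point}
\end{align}
At this point, in units $m_0=1$,
\begin{align}
&\tr H=5.31164,\qquad \tr G=0.85186,\qquad
m^2_{1,2,3}=0.006477,\ 0.158851,\ 5.146313,\nonumber\\
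&H_{ee}=0.16690,\qquad G_{ee}=0.56614,\qquad H_{\mu\mu}=2.42292,\qquad G_{\mu\mu}=0.10462,\\
&H_{e\mu}=0.3388-0.3294\,i,\quad H_{\mu\tau}=-2.3721-0.6337\,i,\quad
H_{\tau e}=-0.5414-0.2378\,i .\nonumber
\end{align}
Equations~(\ref{moduli}) and (\ref{phase}) yield
\begin{align}
|U|=\begin{pmatrix}0.825&0.545&0.150\\0.331&0.658&0.676\\0.458&0.519&0.721\end{pmatrix},
\qquad \cos\dcp=-0.864,\qquad J_{\rm CP}=-0.0169 .
\end{align}
As a check, this $J_{\rm CP}$ corresponds to $\sin\dcp=-0.504$, consistent with the
cosine. The two outputs are $s_{23}^2=0.468$ and $\dcp=210^\circ$, and all six
observables lie within $1\sigma$ (Table~\ref{data}). Reversing the sign of $\alpha$ gives
$\dcp=150^\circ$ with the same masses and angles, so the sign of $\sin\dcp$ is not predicted.

To propagate the errors, we linearize around Eq.~(\ref{point}) using differences between
the points of Table~\ref{values}:
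\begin{align}
d s_{23}^2&\simeq20\,d s_{13}^2-23\,d r-0.5\,d s_{12}^2,\\
d\dcp&\simeq\left(6.9\,d s_{13}^2-6.8\,d r-0.22\,d s_{12}^2\right)\times10^3\ \text{degrees}.
\end{align}
Treating the $1\sigma$ input errors as independent, we obtain the predictions
\begin{align}
\sin^2\theta_{23}=0.468\pm0.013,\qquad |\dcp-180^\circ|=30^\circ\pm5^\circ .
\label{pred}
\end{align}

The other two global analyses also allow this solution. The sixth row of
Table~\ref{values} lies within all six $1\sigma$ ranges of Ref.~\cite{Bari}, whose best
fit has $s_{23}^2=0.491$ and $\dcp=213^\circ$. Reference~\cite{Valencia} mildly prefers
the second octant, and its $2\sigma$ range $s_{23}^2=0.454\to0.576$ contains our central value.

\subsection{Absolute masses and experimental tests}

The same error propagation gives
\begin{align}
m_1=(1.78\pm0.04)\meV,\qquad \mee=(4.91\pm0.05)\meV .
\end{align}
The remaining central values are $m_2=8.81\meV$, $m_3=50.17\meV$, $\sum_im_i=60.8\meV$
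and $m_\beta=\sqrt{H_{ee}}=9.0\meV$. These replace the first-order estimates of
Ref.~\cite{Yang}.

The most direct test will come from long-baseline experiments. Eliminating $\alpha$
leaves a correlation between the two least known oscillation parameters. The
interpolation
\begin{align}
\sin^2\theta_{23}\simeq0.422+0.33\,(1+\cos\dcp)
\end{align}
describes every row of Table~\ref{values} to about $0.002$. Thus a nearly maximal
$\theta_{23}$ requires CP violation in this solution. Establishing any one of
$s_{23}^2\gtrsim0.51$, CP conservation, or maximal CP violation would rule it out.

\section{Conclusions and Discussions}

We have treated the predictive limit of the democratic seesaw model of Ref.~\cite{Yang}
without an expansion in the neutrino mass ratios. For all complex parameters the heaviest
neutrino is at least $\sqrt3$ times heavier than the lightest, the measured $\theta_{23}$
forces normal ordering, and the mixing obeys the bound (\ref{bound2}). With
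$\theta_{12}$ and the splittings at their measured values, the real solutions of
Refs.~\cite{Yang,SYZ} give $s_{13}^2\simeq0.04$ and are not viable.

With $\zeta_e=-\epsilon_e$ and a complex $\delta_\nu$, four real parameters account for
all six oscillation observables within $1\sigma$. The four precisely measured ones then
predict $s_{23}^2=0.468\pm0.013$, $|\dcp-180^\circ|=30^\circ\pm5^\circ$,
$m_1=(1.78\pm0.04)\meV$ and $\mee=(4.91\pm0.05)\meV$.

These predictions refer to the signs chosen in Sect.~4 and to the branch displayed in
Table~\ref{values}. We have not shown that this branch is unique. The quoted errors are
experimental only, and radiative and threshold corrections are not included. The diagonal
breaking pattern and the position of the phase are assumptions, and it would be
interesting to derive them from a scalar potential. Finally, the data require
$|\epsilon_\nu/\delta_\nu|\simeq0.49$, a much milder hierarchy than that of the up-type
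quarks. A grand unified embedding of this solution therefore cannot simply set $Y_\nu=Y_u$.

\end{document}
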